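\documentclass[12pt,notitlepage,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\proofname}{\bf Proof}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ch}{{\rm CH}}
\newcommand{\M}{{\rm M}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{Integral motivic homology of semiabelian varieties and Beauville's bound}
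\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sugiyama bounded the weights of multiplication by $n$ on the rational motivic (co)homology of a semiabelian variety. We prove the same bounds with integral coefficients, with a finite filtration in place of the direct sum. No prime is inverted when the torus part is split. We then determine exactly in which bidegrees the smaller bound predicted by Beauville and Beilinson holds for torsion prime to the characteristic. In particular, Beauville's vanishing conjecture is false for $\ch^3$ with $\Z[1/M]$-coefficients, for every $M$.
\end{abstract}

\noindent{Mathematics Subject Classification (2020)}: 14C25, 14F42, 14K05, 19E15

\noindent{Keywords}: semiabelian variety, motivic homology, Beauville decomposition, unramified cohomology

\section{Introduction}
Throughout, $G$ denotes a semiabelian variety over a perfect field $k$. It sits in an exact sequence
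\[
1\to T\to G\to A\to 1,
\]
where $T$ is a torus of rank $r$ and $A$ is an abelian variety of dimension $g$. Multiplication by an integer $n$ gives an endomorphism $n_G$ of $G$. It acts by pull-back on the higher Chow group $\ch^q(G,s)$ and by push-forward on the motivic homology $H_p(G,\Z(q))$. Put
\begin{equation}\label{bounds}
\begin{aligned}
j_0&=\max\{0,q-s\}, & j_1&=\min\{2g+r,\ g+q\},\\
i_0&=\max\{0,q\}, & i_1&=\min\{2g+r,\ g+r+p-q\}.
\end{aligned}
\end{equation}
The following theorem rests on the decomposition of the rational motive of $G$ by Ancona--Enright-Ward--Huber \cite{AEH}. For $r=s=0$, its first part is due to Beauville \cite{Be}.

\begin{thm}[Sugiyama \cite{Su}]\label{sug}
The space $\ch^q(G,s)\otimes\Q$ is the direct sum, over $j_0\le i\le j_1$, of the subspaces on which $n_G^*=n^i$ for all $n$. The space $H_p(G,\Q(q))$ is the direct sum, over $i_0\le i\le i_1$, of the subspaces on which $n_{G*}=n^i$ for all $n$.
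\end{thm}

Several integral results have been found since. Hasan, Hassan, Lin, Manivel, McBeath and Moonen \cite{H} obtain Beauville's decomposition of the Chow ring of $A$ after inverting $(2g+1)!$, under a mild lifting hypothesis. Rosas-Soto \cite{RS} and Kahn \cite{Ka} treat \'etale motives and \'etale Chow groups. For Jacobians there is an earlier integral grading due to Moonen--Polishchuk \cite{MP}. Our aim is to treat all primes, including the small ones and the characteristic, for the ordinary motivic (co)homology of $G$. We use filtrations in place of direct sums.

\begin{df}\label{weights}
Let $H$ be an abelian group with an action of the multiplicative monoid $\Z$, and let $I$ be a set of non-negative integers. We say that $H$ \emph{has weights in $I$} if it has a finite filtration by stable subgroups such that, for each graded quotient, there is an $i\in I$ for which every $n\in\Z$ acts on that quotient by $n^i$.
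\end{df}

\begin{thm}[Theorem \ref{main}]\label{mth}
Let $e$ be the degree of the splitting field of $T$.
\begin{enumerate}[{\rm (1)}]
\item The group $\ch^q(G,s)\otimes\Z[1/e]$ has weights in $[j_0,j_1]$.
\item The group $H_p(G,\Z(q))\otimes\Z[1/e]$ has weights in $[i_0,i_1]$.
\end{enumerate}
In particular, both statements hold with $\Z$-coefficients if $T$ is split, for example if $G$ is an abelian variety or $k$ is algebraically closed.
\end{thm}

\begin{rmk}
(a) After tensoring with $\Q$ one recovers Theorem \ref{sug}. A decomposition into generalized eigenspaces already exists after inverting $e$ and the primes up to $j_1-j_0+1$, respectively $i_1-i_0+1$ (Corollary \ref{direct}).

(b) For every $T$ and every prime $\ell$, the reduced motive of $G$ with $\Z_{(\ell)}$-coefficients has a natural multiplicative decomposition indexed by $\Z/(\ell-1)$ (Corollary \ref{adams}).
\end{rmk}

The upper bound $j_1$ is not expected to be the true one. Beauville \cite{Be} conjectured that the weights of $\ch^q(A)\otimes\Q$ are at most $2q$. More generally, Beilinson's conjectures on mixed motives predict the bound $2q-s$ for $\ch^q(G,s)\otimes\Q$. One would therefore like to replace $j_1$ by $2q-s$ in Theorem \ref{mth}, at least after inverting finitely many primes that depend only on $q$ and $s$. The next theorem decides this question for torsion classes.

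\begin{thm}[Section \ref{sec:torsion}]\label{tor}
Let $q,s\geq0$.
\begin{enumerate}[{\rm (1)}]
\item If $q-s\le 2$, then for every $G$ the torsion of $\ch^q(G,s)$ prime to the characteristic has weights in $[0,2q-s-1]$.
\item Let $q-s\geq3$, and let $i=2q-s+1$ or $i=2q-s+2$. For every prime $\ell$ there are a field $k$ of characteristic zero, an abelian variety $A$ over $k$, and an element $\alpha\in\ch^q(G,s)$ of order $\ell$, where $G=A\times\Gm^s$, such that
\[
n_G^*\alpha=n^i\alpha\quad\text{for all } n\in\Z .
\]
\item Let $q\geq 8$ be even, $s=q-3$ and $q+3\le i\le 2^{q/2}$. Then the conclusion of {\rm (2)} holds with $G=A$.
\end{enumerate}
\end{thm}

If a group with weights in $I$ contains such an $\alpha$, then $i$ is congruent modulo $\ell-1$ to an element of $I$. Taking $\ell$ large gives the following.

\begin{cor}
Let $q\geq3$. There is no integer $M\geq1$ such that $\ch^q(A)\otimes\Z[1/M]$ has weights in $[0,2q]$ for all abelian varieties $A$ over fields of characteristic zero.
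\end{cor}

\begin{rmk}
(a) By Theorem \ref{tor}\,(3), the bound $j_1$ in Theorem \ref{mth} cannot be replaced by any polynomial in $q$ and $s$.

(b) Our examples are torsion classes over fields that are not algebraically closed, and $\dim A$ depends on $\ell$. We neither prove nor disprove Beauville's conjecture with $\Q$-coefficients. We also do not know whether it is necessary to invert $e$ in Theorem \ref{mth}.
\end{rmk}

\medskip
Theorem \ref{mth} has two ingredients. The first is that $n\mapsto n_G$ is a polynomial function with values in the endomorphisms of the integral motive of $G$. This handles the small primes. The second is the Fourier--Mukai transform in $K$-theory, which has no denominators and handles the other primes. For Theorem \ref{tor} we construct unramified symbols of small degree on products of many curves, and detect them by their values at rational points.

In Section 2 we prove polynomiality and decompose the motive at each prime. Section 3 contains the proof of Theorem \ref{mth}, and Section 4 that of Theorem \ref{tor}. Appendix A collects the commutative algebra that we use.

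\subsection*{Notation}
\begin{enumerate}
\item Coefficients are integral unless stated otherwise. We write $\DM(k)$ for Voevodsky's category of motives for the Nisnevich topology and $\M(X)$ for the motive of a smooth scheme $X$ (see \cite{MVW}). Thus
\begin{align*}
H_p(X,\Z(q))&=\Hom(\Z(q)[p],\M(X)),\\
\ch^q(X,s)=H^{2q-s}(X,\Z(q))&=\Hom(\M(X),\Z(q)[2q-s]).
\end{align*}
Gysin triangles, and duality for smooth projective varieties, are available over any perfect field \cite{De}.
\item For a prime $\ell$ we put $H_{(\ell)}=H\otimes\Z_{(\ell)}$. We use the convention $0^0=1$.
\item For $N\geq0$, let $R_N\subset\Z^{N+1}$ be the subring spanned by the elements
\[
\langle n\rangle=(1,n,n^2,\dots,n^N),\qquad n\in\Z.
\]
It has finite index, by Vandermonde's determinant. Let $\epsilon_0,\dots,\epsilon_N$ be the standard idempotents of $\Z^{N+1}$. Let $\fp_i\subset R_N$ be the kernel of the $i$-th coordinate, and put $\fa_v=\fp_0\cap\dots\cap\fp_v$.
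\item An \emph{$\ell$-class} is either the set $\{0\}$ or the set of all positive integers in a given residue class modulo $\ell-1$. For an $\ell$-class $c$ we put $\epsilon_c=\sum_{i\in c,\,i\le N}\epsilon_i$. It lies in $(R_N)_{(\ell)}$ by Lemma \ref{spec}.
\end{enumerate}

\section{The integral motive of a semiabelian variety}

\subsection{Polynomiality of multiplication by $n$}
We begin with the $0$-th Suslin homology $H_0^S$, which is a ring under the Pontryagin product $*$. The proof of the next lemma adapts the use of symmetric powers of a curve in Voevodsky's nilpotence theorem \cite{V1} so as to avoid denominators; compare \cite{MP}.

\begin{lem}\label{nil}
Let $K$ be an infinite extension field of $k$ and let $a\in G(K)$. Then $[a]-[0]$ is nilpotent in $H_0^S(G_K)$.
\end{lem}

\begin{proof}
We may assume $a\ne0$. By Bertini's theorem there is a smooth, geometrically connected, affine curve $C$, locally closed in $G_K$, which contains $0$ and $a$. Let $\bar C$ be its regular completion and $S=\bar C\setminus C$. For large $d$, Riemann--Roch gives $f\in H^0(\bar C,\cO(d\cdot a))$ with $f|_S=1$ and $f(0)=0$.

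Let $\lambda$ be the coordinate on $\mathbb A^1$. The section $1-\lambda+\lambda f$ of $\cO(d\cdot a)$ equals $1$ on $S\times\mathbb A^1$. Its zero divisor therefore defines a morphism $h:\mathbb A^1\to C^{(d)}$ to the symmetric power. The divisor $h(0)$ is $d\cdot a$, and the divisor $h(1)$ contains the point $0$.

The addition map $C^{(j)}\times C^{(d-j)}\to C^{(d)}$ is finite and flat. Its transpose, followed by the first projection and the sum map $C^{(j)}\to G_K$, is a finite correspondence $\Lambda_j$ from $C^{(d)}$ to $G_K$. Put $\Lambda=\sum_{j=0}^d(-1)^{d-j}\Lambda_j$. Its value at a geometric point $z_1+\dots+z_d$ is the cycle
\[
([z_1]-[0])*\dots*([z_d]-[0]).
\]
Hence $\Lambda\circ h$ is an $\mathbb A^1$-homotopy from $([a]-[0])^{*d}$ to the zero cycle.
\end{proof}

\begin{prop}\label{poly}
For all large $N$ there is a ring homomorphism $R_N\to{\rm End}(\M(G))$ sending $\langle n\rangle$ to $n_G$ for every $n\in\Z$.
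\end{prop}

\begin{proof}
We may assume $\dim G>0$. For smooth $X$ put $E(X)=\Hom(\M(X),\M(G))$. This is a homotopy invariant presheaf with transfers. The diagonal of $X$ and the group law of $G$ make $E(X)$ a commutative ring, whose product we also write $*$. In $E(G)$ we have $m_G*n_G=(m+n)_G$, and the unit is $0_G$. We claim that $x=1_G-0_G$ is nilpotent for $*$.

Apply Lemma \ref{nil} to the generic point of $G$ and spread out the homotopy. We find that $y=x^{*d}$ vanishes on a dense open subset for some $d$. By Voevodsky's injectivity theorem \cite[Lecture 11]{MVW}, $y$ vanishes on a Zariski neighbourhood of every point.

Suppose that $X=U\cup V$ is an open cover, and that $y',y''\in E(X)$ vanish on $U$ and $V$ respectively. Then $y'*y''$ factors through the diagonal map
\[
\M(X)\to \M(X/U)\otimes\M(X/V)=\M\bigl(X\times X/(U\times X\cup X\times V)\bigr),
\]
which is zero. Induction on the size of a finite open cover now shows that $y$ is nilpotent. This proves the claim.

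If $x^{*(N+1)}=0$, then
\begin{equation}\label{binom}
n_G=(0_G+x)^{*n}=\sum_{j=0}^N\binom nj x^{*j}\qquad(n\in\Z).
\end{equation}
So $\sum c_n\langle n\rangle=0$ implies $\sum c_n n_G=0$, and $\langle n\rangle\mapsto n_G$ defines an additive map. It is multiplicative because $m_G\circ n_G=(mn)_G$.
\end{proof}

From now on we fix such an $N\geq 2g+r$. All motivic (co)homology groups of $G$ are then $R_N$-modules.

\subsection{Decomposition at a prime}
The following is an analogue of Adams' splitting of $\ell$-local $K$-theory \cite{Ad}.

\begin{cor}\label{adams}
For every prime $\ell$, the motive of $G$ with $\Z_{(\ell)}$-coefficients has a decomposition
\[
\M(G)=\Z_{(\ell)}\oplus\bigoplus_{a\in\Z/(\ell-1)}\M_{[a]}(G),
\]
natural for homomorphisms. Rationally, $\M_{[a]}(G)$ is the sum of the eigenspaces $n_G=n^i$ with $i>0$ and $i\equiv a$. The product $\M_{[a]}\otimes\M_{[b]}\to\M(G)$ and the coproduct $\M(G)\to\M_{[a]}\otimes\M_{[b]}$ factor through $\M_{[a+b]}$.
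\end{cor}

\begin{proof}
Take the images of the idempotents $\epsilon_c$. The idempotent $\epsilon_0=\langle0\rangle$ cuts out the unit motive. The images do not change when $N$ is enlarged, and they are natural because homomorphisms commute with multiplication by $n$. The map $R_{2N}\to R_N\otimes R_N$ given by $\langle n\rangle\mapsto\langle n\rangle\otimes\langle n\rangle$ rationally sends $\epsilon_i$ to $\sum_j\epsilon_j\otimes\epsilon_{i-j}$. These rings are torsion free, so the last assertion follows.
\end{proof}

\section{Main result}

\begin{thm}\label{main}
Let $e$ be the degree of the splitting field of $T$, and use the notation \eqref{bounds}. After tensoring with $\Z[1/e]$, the group $\ch^q(G,s)$ has weights in $[j_0,j_1]$ and the group $H_p(G,\Z(q))$ has weights in $[i_0,i_1]$.
\end{thm}

For an $R_N$-module $H$, let $H^{(i)}$ be the subgroup of elements killed by a power of $\fp_i$. This is the simultaneous generalized eigenspace for the eigenvalues $n^i$.

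\begin{cor}\label{direct}
Let $\Lambda\subset\Q$ be a subring containing $1/e$.
\begin{enumerate}[{\rm (1)}]
\item If all primes $\le j_1-j_0+1$ are invertible in $\Lambda$, then $H=\ch^q(G,s)\otimes\Lambda$ satisfies $H=\bigoplus_{i=j_0}^{j_1}H^{(i)}$.
\item If all primes $\le i_1-i_0+1$ are invertible in $\Lambda$, then $H=H_p(G,\Lambda(q))$ satisfies $H=\bigoplus_{i=i_0}^{i_1}H^{(i)}$.
\end{enumerate}
For $\Lambda=\Q$ the summands are eigenspaces, and this is Theorem \ref{sug}.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $H$ is killed by a product of powers of the $\fp_i$, with $i$ in the given interval. By Lemma \ref{spec}, these ideals are pairwise comaximal in $R_N\otimes\Lambda$. The last assertion holds because $R_N\otimes\Q=\Q^{N+1}$.
\end{proof}

\subsection{Proof of the main result}

\subsubsection{Reduction to a split torus}
Let $L$ be the splitting field of $T$. Restriction from $k$ to $L$ followed by transfer is multiplication by $e$, and restriction commutes with $n_G$. Having weights in a given set passes to subquotients and extensions. We may therefore assume that $T$ is split and work with $\Z$-coefficients.

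\subsubsection{The case of abelian varieties}
Let $G=A$. The case $g=0$ is clear, so let $g\geq1$. Write $\hat A$ for the dual abelian variety and $\cP$ for the Poincar\'e bundle on $A\times\hat A$. Put
\[
H=\ch^q(A,s)=H_{2g-2q+s}(A,\Z(g-q)),
\]
\[
u=\max\{0,q-s\},\qquad v=\min\{2g,g+q\}.
\]
Let $H^*$ and $H_*$ denote $H$ as an $R_N$-module under pull-back and push-forward. We have to prove that $H^*$ has weights in $[u,v]$ and that $H_*$ has weights in $[2g-v,2g-u]$. We may assume $s\geq0$ and $0\le q\le g+s$, since otherwise $H=0$. Then $v-u\geq g$.

\begin{lem}\label{FM}
We have $(g-1)!\,\fa_vH^*=0$ and $(g-1)!\,\fa_{2g-u}H_*=0$.
\end{lem}

\begin{proof}
Let $w\le 2g$ and $\sum c_n\langle n\rangle\in\fa_w$. Then the Laurent polynomial $\sum c_nt^n$ is divisible by $(t-1)^{w+1}$. So $\sum c_n[\cP^n]\in K_0(A\times\hat A)$ is a multiple of $([\cP]-1)^{w+1}$, and is supported on a closed subset of dimension at most $2g-w-1$. Let $W$ be the projection of this subset to $A$, and put $U=A\setminus W$.

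Let $\Gamma_n\subset A\times A$ be the graph of $n_A$. The Fourier--Mukai transform in the second variable is an isomorphism $K_0(U\times A)\to K_0(U\times\hat A)$ (see \cite{Mu}), and it sends $[\cO_{\Gamma_n}]$ to $[\cP^n]$. Thus $\sum c_n[\cO_{\Gamma_n}]=0$ on $U\times A$. The $g$-th Chern class is additive on classes supported in codimension $\geq g$, and sends $[\cO_{\Gamma_n}]$ to $(-1)^{g-1}(g-1)!\,[\Gamma_n]$ by \cite[\S15.3]{Fu}. It follows that
\[
Z=(g-1)!\sum c_n[\Gamma_n]\in\ch^g(A\times A)
\]
is supported on $W\times A$. If $w=2g$, then $W$ is empty and $Z=0$. Two cases remain.

Let $w=v=g+q$. Then $W$ has codimension greater than $q$. For $\alpha\in H$, the class $Z^*\alpha={\rm pr}_{1*}(Z\cdot{\rm pr}_2^*\alpha)$ is supported on $W$, and hence is zero.

Let $w=2g-u$ with $u=q-s$. Then $q+\dim W<2q-s$. The complex of Zariski sheaves $\Z(q)$ lies in degrees $\le q$, so its sheaf-theoretic restriction to $W$ has no hypercohomology in degree $2q-s$. Thus every $\alpha\in H$ comes from $H^{2q-s}(A,j_!\Z(q))$, where $j:U\to A$ is the inclusion. The product of ${\rm pr}_1^*\alpha$ with a class supported on $W\times A$ is then zero. Hence $Z_*\alpha=0$.
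\end{proof}

\begin{lem}\label{large}
Let $\ell$ be a prime with $\ell-1>v-u$, and let $n>0$ be a primitive root modulo $\ell$. Then on $H_{(\ell)}$ we have
\[
\prod_{i=u}^{v}(n_A^*-n^i)=0,\qquad \prod_{i=2g-v}^{2g-u}(n_{A*}-n^i)=0 .
\]
\end{lem}

\begin{proof}
The element $\langle n\rangle$ is a unit of $(R_N)_{(\ell)}$ by Lemma \ref{spec}, and $n_{A*}n_A^*=n^{2g}$. So the two identities are equivalent. Since $\ell>g$, Lemma \ref{FM} gives the first if $u=0$ and the second if $v=2g$. In the remaining case $u=q-s$, $v=g+q$ and $\ell-1>g+s$. We follow Beauville's argument \cite{Be}, in $K$-theory.

Let $X$ be $A$ or $\hat A$. The Adams operation $\psi^n$ acts on the motivic spectral sequence from higher Chow groups to $K$-theory with $n$ inverted, and it acts on $\ch^j(X,-)$ by $n^j$ (see \cite{FS,Le,Ri}). The group $\ch^j(X,s')$ vanishes unless $0\le j\le g+s'$. So a differential entering or leaving a nonzero group $\ch^j(X,s)$ can be nonzero only if it changes $j$ by an amount between $1$ and $g+s$. Such a differential vanishes after localization at $\ell$. We obtain a decomposition into eigenspaces of $\psi^n$, compatible with pull-backs:
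\[
K_s(X)_{(\ell)}=\bigoplus_{j=0}^{g+s}\ch^j(X,s)_{(\ell)} .
\]

The map $\Phi(y)={\rm pr}_{2*}([\cP]\cdot{\rm pr}_1^*y)$ is an isomorphism $K_s(A)\to K_s(\hat A)$ by \cite{Mu}. The relative tangent bundle of ${\rm pr}_2$ is trivial of rank $g$. So the Adams--Riemann--Roch theorem \cite{So,Ko} reads $\psi^n{\rm pr}_{2*}=n^{-g}{\rm pr}_{2*}\psi^n$. As $\cP^n=(n_A\times1)^*\cP$, the projection formula gives
\[
\psi^n\Phi(n_A^*y)=n^{-g}\,\Phi\bigl([n_{A*}\cO_A]\cdot\psi^ny\bigr).
\]
The bundle $n_A^*n_{A*}\cO_A$ is trivial. Hence $n^{-2g}[n_{A*}\cO_A]$ is an idempotent of rank one in $K_0(A)_{(\ell)}$, and so equals $1$. For $y\in H_{(\ell)}$ we get $\psi^n\Phi(n_A^*y)=n^{g+q}\Phi(y)$.

Thus $\Phi$ embeds $H_{(\ell)}$ in $K_s(\hat A)_{(\ell)}$ and carries $n^{g+q}(n_A^*)^{-1}$ to $\psi^n$. Since $\prod_{j=0}^{g+s}(\psi^n-n^j)=0$, the first identity follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} for $G=A$]
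We check the two conditions of Lemma \ref{crit}, for $H^*$ with $I=[u,v]$ and for $H_*$ with $I=[2g-v,2g-u]$.

(i) By Lemma \ref{FM}, a nonzero multiple of $\epsilon_j$ kills $H^*$ if $j>v$, and kills $H_*$ if $j>2g-u$. The images of the $\epsilon_j$ in $\ch^g(A\times A)\otimes\Q$ are the projectors of Deninger--Murre \cite{DM}, and transposition exchanges those of index $j$ and $2g-j$. After multiplication by a nonzero integer, this relation holds in $\ch^g(A\times A)$. Therefore a nonzero multiple of $\epsilon_j$ also kills $H^*$ if $j<u$, and kills $H_*$ if $j<2g-v$.

(ii) Fix a prime $\ell$ and an $\ell$-class $c$ disjoint from $I$. We have $\epsilon_0H^*=\ch^q(k,s)$, which is zero if $u>0$. We have $\epsilon_0H_*=\ch^{q-g}(k,s)$, which is zero if $v<2g$. This settles the case $c=\{0\}$.

Now let $c\neq\{0\}$. The interval $I$ contains $v-u$ consecutive positive integers, so $\ell-1>v-u\geq g$. If $0\in I$, then $\epsilon_c$ lies in the localization of the ideal occurring in Lemma \ref{FM}, and so kills $H_{(\ell)}$. If $0\notin I$, then no element of $I$ is congruent to those of $c$ modulo $\ell-1$. So $\prod_{i\in I}(\langle n\rangle-n^i)$ is a unit in the local ring $\epsilon_c(R_N)_{(\ell)}$, where $n$ is as in Lemma \ref{large}. That lemma gives $\epsilon_cH_{(\ell)}=0$.
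\end{proof}

\subsubsection{The general case}
As in \cite{Su}, we use induction on $r$. Since $T$ is split, there is an exact sequence $1\to\Gm\to G\to B\to1$, where $B$ has a split torus part of rank $r-1$. Thus $G$ is the complement of the zero section in a line bundle over $B$, and there is a Gysin triangle
\[
\M(B)(1)[1]\xrightarrow{\ \partial\ }\M(G)\to\M(B)\to\M(B)(1)[2].
\]
For $n\geq1$, the map $n_G$ extends to the line bundle and pulls the zero section back to $n$ times itself. The ramification formula for Gysin triangles \cite{De} gives
\[
n_G\circ\partial=n\cdot\partial\circ n_B(1)[1].
\]
By \eqref{binom}, both sides are polynomial functions of $n$, in the sense that a sufficiently high finite difference vanishes. So the formula holds for all $n\in\Z$. We obtain equivariant exact sequences
\begin{gather*}
\ch^q(B,s)\to\ch^q(G,s)\to\ch^{q-1}(B,s-1)\{1\},\\
H_{p-1}(B,\Z(q-1))\{1\}\to H_p(G,\Z(q))\to H_p(B,\Z(q)),
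\end{gather*}
where $\{1\}$ means that the action of $n$ is multiplied by $n$. By induction, the outer terms have weights in $[j_0,j_1]$ in the first sequence and in $[i_0,i_1]$ in the second. This completes the proof of Theorem \ref{main}.\qed

\section{Weights of torsion classes}\label{sec:torsion}
We use the Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky \cite{V2}. Let $m$ be invertible in $k$, and let $\varepsilon$ be the morphism from the \'etale to the Nisnevich site. The statement is that there is an exact triangle of complexes of sheaves with transfers
\begin{equation}\label{BL}
\Z/m(q)\to R\varepsilon_*\mu_m^{\otimes q}\to\tau_{>q}R\varepsilon_*\mu_m^{\otimes q}\to\Z/m(q)[1].
\end{equation}

\subsection{The case $q-s\le2$}
\begin{proof}[\bf Proof of Theorem \ref{tor}\,(1)]
Put $p=2q-s$, so that $p-1\le q+1$. Let $\Q/\Z'$ be the part of $\Q/\Z$ prime to the characteristic. The torsion in question is a quotient of $H^{p-1}(G,\Q/\Z'(q))$, and by \eqref{BL} this group injects into \'etale cohomology. The Hochschild--Serre spectral sequence filters the latter by subquotients of
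\[
H^{p-1-j}\bigl(k,H^j_{\et}(G_{\bar k},\Q/\Z'(q))\bigr),\qquad 0\le j\le p-1.
\]
The $\ell$-adic cohomology of $G_{\bar k}$ is the exterior algebra on $H^1$, so $n_G^*$ acts on this group by $n^j$.
\end{proof}

\subsection{From unramified symbols to torsion classes}
For the rest of the section we fix a prime $\ell$, and a number field $k_0$ containing $\mu_{2\ell}$ and the $\ell$-th roots of $2$ and $3$. Given $q\geq3$, we work over
\[
k=k_0((x_1))\cdots((x_{q+1})).
\]
Curves are smooth, projective and geometrically connected over $k$. Braces denote symbols in Galois cohomology modulo $\ell$. Since $-1$ is an $\ell$-th power, $\{x,x\}=0$.

For a smooth variety $X$, let $H^j_{\nr}(X,-)=H^0(X,R^j\varepsilon_*(-))$. This is the group of classes over $k(X)$ whose residues along all prime divisors of $X$ vanish. Such classes can be pulled back along arbitrary morphisms of smooth varieties, and in particular evaluated at points.

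Let $C_1,\dots,C_i$ be curves with rational points $P_j,Q_j\in C_j(k)$, and let $X=\prod C_j$. The $2^i$ points of $\prod\{P_j,Q_j\}$ are the \emph{vertices} of $X$. We call a class $\xi\in H^{q+1}_{\nr}(X,\mu_\ell^{\otimes (q+1)})$ \emph{peaked} if its value at $P=(P_1,\dots,P_i)$ is $\pm\{x_1,\dots,x_{q+1}\}$ and its value at every other vertex is zero. The restriction of a peaked class to $C_1\times\dots\times C_{i-1}\times P_i$ is again peaked.

The link between unramified cohomology and torsion cycles used in the next proof is well known; see \cite{Vo} for codimension three.

\begin{prop}\label{peak}
Suppose that $i\geq q+3$ and that $X$ carries a peaked class. Let $A$ be the product of the Jacobians of the $C_j$. Then there is an $\alpha\in\ch^q(A,q-3)$ of order $\ell$ with $n_A^*\alpha=n^i\alpha$ for all $n\in\Z$.
\end{prop}

\begin{proof}
Let $J_j$ be the Jacobian of $C_j$, and let $\iota_j:C_j\to J_j$ be the Abel map with base point $P_j$. The Poincar\'e bundle on $J_j\times C_j$, trivial along $0\times C_j$ and $J_j\times P_j$, defines a morphism $\rho_j:\M(J_j)\to\M(C_j)$. It satisfies
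\[
\rho_j\circ n_{J_j}=n\rho_j,\qquad \rho_j\circ\iota_j=\Delta-C_j\times P_j-P_j\times C_j .
\]
Let $\rho$ and $\iota$ be the tensor products of these maps. Then $\rho\circ n_A=n^i\rho$, and $\varpi=\rho\circ\iota$ is a projector on $\M(X)$. Call its image $Y$. It suffices to find a class $\gamma$ of order $\ell$ in the summand $H^{q+3}(Y,\Z(q))$ of $\ch^q(X,q-3)$. Indeed, $\alpha=\rho^*\gamma$ then satisfies $\iota^*\alpha=\gamma$ and $n_A^*\alpha=n^i\alpha$.

The geometric \'etale cohomology of $Y$ is the tensor product of the $H^1$ of the curves, placed in degree $i$. Hence $H^j_{\et}(Y,\mu_m^{\otimes q})=0$ for $j\le q+2$. So \eqref{BL} gives isomorphisms
\[
\delta_m:H^{q+1}_{\nr}(Y,\mu_m^{\otimes q})\xrightarrow{\ \sim\ }H^{q+2}(Y,\Z/m(q)),
\]
compatible with reduction of coefficients.

Let $\xi$ be peaked. Using a generator of $\mu_\ell$, regard $\eta=\varpi^*\xi$ as an element of $H^{q+1}_{\nr}(Y,\mu_\ell^{\otimes q})$. For $Q=(Q_1,\dots,Q_i)$, the zero-cycle $\varpi_*[Q]$ is the exterior product of the cycles $[Q_j]-[P_j]$. Thus $\eta(Q)=\pm\{x_1,\dots,x_{q+1}\}$.

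Let $\gamma\in H^{q+3}(Y,\Z(q))$ be the Bockstein of $\delta_\ell(\eta)$. It is killed by $\ell$. Suppose that $\gamma=0$. Then $\delta_\ell(\eta)$ lifts to an integral class, so $\eta$ lifts to $H^{q+1}_{\nr}(Y,\mu_m^{\otimes q})$ for every power $m$ of $\ell$. Evaluate this lift at $Q$ and take the $q+1$ successive residues. We obtain an element of $H^0(k_0,\mu_m^{\otimes(-1)})$ whose reduction modulo $\ell$ is nonzero. It generates $\mu_m^{\otimes(-1)}$, so $\mu_m\subset k_0$. This is impossible for large $m$, because $k_0$ is a number field. Hence $\gamma\neq0$.
\end{proof}

We shall obtain peaked classes from functions whose zero divisors split a constant symbol. This way of producing unramified classes goes back to Colliot-Th\'el\`ene--Ojanguren \cite{CO}. A model for the peaking is the separation of real components by unramified classes in \cite{CP}.

\subsection{A class of degree four on a product of eight curves}
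Here $q=3$, and we write $k=k_0((a))((b))((\pi_1))((\pi_2))$.

A \emph{marked curve} is a curve $C$ with rational points $P,Q$ and a function $t\in k(C)$ such that $t(P)=0$, $t(Q)=1$, and every pole of $t$ has order divisible by $\ell$. An example is $\mathbb P^1$ with $t=y^\ell$. A \emph{cover} of a marked curve is a finite morphism of curves $\tilde C\to C$, together with rational points above $P$ and $Q$. It is marked by the pull-back of $t$.

\begin{lem}\label{kummer}
Let $C$ be a marked curve, and let $\psi\in k(C)$ take values in $k^{*\ell}$ at $P$ and $Q$. Then $\psi$ becomes an $\ell$-th power on some cover of $C$.
\end{lem}

\begin{proof}
If $\psi$ is an $\ell$-th power in $\bar k(C)$, then it is one in $k(C)$, because $\psi(P)\in k^{*\ell}$. Otherwise $y^\ell=\psi$ defines a geometrically connected curve, which has rational points above $P$ and $Q$.
\end{proof}

The key step is an analogue of this lemma in degree two, with two curves in place of one.

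\begin{lem}\label{block}
Let $\phi\in k(z)$ be a rational function whose zeros and poles are $k$-rational and whose values at $0,1,2$ lie in $k^{*\ell}$. Then there are marked curves $(C,P,Q,t)$ and $(C',P',Q',t')$ such that
\[
\{a,\phi(t+t')\}=0\quad\text{over }k(C\times C').
\]
\end{lem}

\begin{proof}
Let $w\in k$ be a zero or pole of $\phi$. As $w\notin\{0,1,2\}$, there is a polynomial $\psi_w\in k[z]$ with
\[
\psi_w(0)=\psi_w(1)=1,\qquad\psi_w(w)=\psi_w(w-1)=a.
\]
By repeated use of Lemma \ref{kummer}, choose $C$ so that $\phi(t)$, $\phi(t+1)$ and all the $\psi_w(t)$ are $\ell$-th powers. Likewise choose $C'$ so that $\phi(t')$ and all the $a^{-1}\psi_w(w-t')$ are $\ell$-th powers. Regard $\beta=\{a,\phi(t+t')\}$ as a Brauer class over $k(C\times C')$.

We first show that $\beta$ is unramified. Along a polar divisor of $t$ or $t'$, the order of $\phi(t+t')$ is divisible by $\ell$. Any other component $D$ of the divisor of $\phi(t+t')$ satisfies $t+t'=w$ for some $w$, and dominates both $C$ and $C'$. In $k(D)$ we have
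\[
a=\psi_w(t)\big/\bigl(a^{-1}\psi_w(w-t')\bigr),
\]
which is an $\ell$-th power. So all residues vanish, and $\beta\in\Br(C\times C')$. By construction, $\beta$ restricts to zero on $P\times C'$, on $C\times P'$ and on $C\times Q'$.

Let $J$ be the Jacobian of $C$, and let $S$ be a curve or ${\rm Spec}\,k$. The Leray spectral sequence identifies the kernel of $\Br(C\times S)\to\Br(P\times S)$ with $H^1_{\et}(S,J)$, functorially in $S$ \cite[\S\S3--4]{Gr}. Thus $\beta$ corresponds to a $J$-torsor $V\to C'$ which is trivial over $P'$ and $Q'$. Since $\ell\beta=0$, it is induced from a $J[\ell]$-torsor. So $V$ is a smooth, projective, geometrically connected variety with rational points above $P'$ and $Q'$.

By Bertini's theorem there is a curve $C''\subset V$ through two such points. It is a cover of $C'$, and the torsor has a section over it. Hence $\beta$ vanishes on $C\times C''$. Replace $C'$ by $C''$.
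\end{proof}

\begin{lem}\label{four}
Let $\pi$ be $\pi_1$ or $\pi_2$. There are marked curves $C_1,\dots,C_4$ such that $\{a,b\}$ vanishes over $k(D)$ for every component $D$ of the zero divisor of
\[
f=\pi+t_1+t_2+t_3+t_4\quad\text{on }C_1\times\dots\times C_4 .
\]
\end{lem}

\begin{proof}
Put
\[
\phi(z)=\prod_{j=0}^2\frac{z+\pi+j+b\pi^2}{z+\pi+j+\pi^2},\qquad
\phi'(z)=\frac{b}{\phi(-\pi-z)}=b\prod_{j=0}^2\frac{j-z+\pi^2}{j-z+b\pi^2}.
\]
The values of both functions at $z=0,1,2$ lie in $1+\pi k_0(b)[[\pi]]$, so they are $\ell$-th powers in $k$. By Lemma \ref{block} we can choose the curves so that $\{a,\phi(t_1+t_2)\}=0$ over $k(C_1\times C_2)$ and $\{a,\phi'(t_3+t_4)\}=0$ over $k(C_3\times C_4)$.

A component $D$ dominates the hyperplane $f=0$ in $\mathbb A^4$. It therefore dominates both $C_1\times C_2$ and $C_3\times C_4$, and both symbols vanish over $k(D)$. Their sum is $\{a,b\}$, because $\phi(t_1+t_2)\,\phi'(t_3+t_4)=b$ on $D$.
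\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tor}\,(2)]
Apply Lemma \ref{four} to $\pi_1$ and to $\pi_2$. We obtain eight marked curves and, on their product $X$, the functions
\[
f_1=\pi_1+t_1+\dots+t_4,\qquad f_2=\pi_2+t_5+\dots+t_8.
\]
Put $\xi=\{f_1,f_2,a,b\}$. Its residue along a prime divisor $D$ is, up to sign, the residue of $\{f_1,f_2\}$ multiplied by $\{a,b\}$. If $f_1$ or $f_2$ vanishes on $D$, the second factor is zero over $k(D)$. Otherwise the orders of $f_1$ and $f_2$ along $D$ are divisible by $\ell$, and the first factor is zero. Thus $\xi$ is unramified.

Its value at a vertex is $\{\pi_1+j,\pi_2+j',a,b\}$, where $j$ and $j'$ count the coordinates equal to $Q$ among the first four and the last four. For $1\le j\le4$ the elements $\pi_1+j$ and $\pi_2+j$ are $\ell$-th powers, by the choice of $k_0$. Hence $\xi$ is peaked.

Proposition \ref{peak}, applied to all eight curves or to the first seven, gives an abelian variety $A_0$ and a class $\alpha_0\in\ch^3(A_0)$ of order $\ell$ with $n^*\alpha_0=n^{d}\alpha_0$. Here $d$ is $8$ or $7$, as we choose.

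Now let $q-s\geq3$ be arbitrary. Put $h=q-s-3$, take an elliptic curve $E$, and let $z_1,\dots,z_s$ be the coordinates of $\Gm^s$. The origin $[0]\in\ch^1(E)$ satisfies $n^*[0]=n^2[0]$, and each $z_j\in\ch^1(\Gm,1)$ is multiplied by $n$ under $n^*$. So the exterior product
\[
\alpha=\alpha_0\times[0]^{\times h}\times z_1\times\dots\times z_s\in\ch^q(A_0\times E^h\times\Gm^s,\,s)
\]
has weight $d+2h+s=2q-s+d-6$. It has order $\ell$, since taking residues at $z_j=0$ and pushing forward along $E^h$ gives back $\pm\alpha_0$.
\end{proof}

\subsection{Exponentially large weights}
We need the following relation for Fermat--Pfister forms, which is due to Schreieder \cite{Sc}. We include its short proof.

\begin{lem}\label{pfister}
Let $K$ be a field containing $k_0$, and let $t_1,\dots,t_n\in K^*$. For $I\subset\{1,\dots,n\}$ put $t_I=\prod_{j\in I}t_j$. Let $F=\sum_It_Iz_I^\ell$, where the $z_I\in K$ are not all zero. If $F=0$, then $\{t_1,\dots,t_n\}=0$. If $F\neq0$, then $\{F,t_1,\dots,t_n\}=0$.
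\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. We may assume that $\sigma=\{t_1,\dots,t_{n-1}\}$ is nonzero. Write $F=F_0+t_nF_1$. For each $F_\nu$, either all its variables $z_I$ vanish, or $F_\nu\ne0$ and $\{F_\nu\}\sigma=0$. If only one $F_\nu$ is nonzero, the assertion is immediate. Otherwise put $y=-t_nF_1/F_0$. Then $\{y\}\sigma=\{t_n\}\sigma$ and $F=F_0(1-y)$. If $F=0$, then $y=1$ and $\{t_n\}\sigma=0$. If $F\neq0$, then $\{F,t_n\}\sigma=\{1-y,y\}\sigma=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tor}\,(3)]
Write $q=2m$ and $d=2^m$. Let $k=k_0((t_1))\cdots((t_{2m}))((\pi))$ and $\sigma=\{t_1,\dots,t_{2m}\}$. Let $b_1,\dots,b_d$ be the square-free monomials in $t_1,\dots,t_m$, and let $c_1,\dots,c_d$ be those in $t_{m+1},\dots,t_{2m}$. Put
\[
\pi'=\pi^{-1}\sum_{j=1}^d b_jc_j,\qquad e_j=\frac{\pi}{b_j}+\frac{\pi'}{c_j}.
\]
Since $e_j\neq\pm2$, the equation
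\[
y_j^\ell=z_j^{2\ell}+e_jz_j^\ell+1
\]
defines a curve $C_j$. Let $P_j$ be the point $(z_j,y_j)=(0,1)$, and let $Q_j$ be the point at infinity where $y_j/z_j^2=1$. On $X=\prod C_j$, the function $f=\pi+\sum b_jz_j^\ell$ satisfies
\begin{equation}\label{identity}
f\cdot\Bigl(\pi'+\sum_jc_jz_j^\ell\Bigr)=\sum_jb_jc_j\,y_j^\ell+\sum_{j\ne j'}b_jc_{j'}\,(z_jz_{j'})^\ell .
\end{equation}
The products $b_jc_{j'}$ run once through the square-free monomials in $t_1,\dots,t_{2m}$. A component $D$ of the zero divisor of $f$ dominates $C_1$, so $y_1\neq0$ in $k(D)$. By \eqref{identity} and Lemma \ref{pfister}, $\sigma$ vanishes over $k(D)$. The poles of $f$ have order divisible by $\ell$. Hence $\xi=\{f\}\sigma$ is unramified.

Its value at $P$ is $\{\pi\}\sigma$. On the divisor where the $j$-th coordinate is $Q_j$, the function $f/z_j^\ell$ equals $b_j$, so $\xi$ restricts to $\{b_j\}\sigma=0$. Thus $\xi$ is peaked. Restrict it to the first $i$ factors and apply Proposition \ref{peak}.
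\end{proof}

\appendix
\section{Modules over the ring $R_N$}

\begin{lem}\label{spec}
The prime ideals of $R_N$ are the $\fp_i$ and the maximal ideals $\fp_i+(\ell)$. Two ideals $\fp_i+(\ell)$ and $\fp_j+(\ell)$ coincide if and only if $i$ and $j$ lie in the same $\ell$-class. For each $\ell$-class $c$ meeting $[0,N]$, the idempotent $\epsilon_c$ lies in $(R_N)_{(\ell)}$, and $\epsilon_c(R_N)_{(\ell)}$ is a local ring.
\end{lem}

\begin{proof}
The product of the $\fp_i$ is zero, and $R_N/\fp_i=\Z$. This gives the list of primes. The two maximal ideals agree if and only if $n^i\equiv n^j \pmod \ell$ for all $n\in\Z$, which is the stated condition. Therefore ${\rm Spec}\,(R_N)_{(\ell)}$ is the disjoint union of the closed sets $\bigcup_{i\in c}V(\fp_i)$, and each of them has a single closed point. The corresponding idempotents are the $\epsilon_c$.
\end{proof}

\begin{lem}\label{crit}
Let $H$ be an $R_N$-module and $I\subset\{0,\dots,N\}$. Assume the following.
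\begin{enumerate}[{\rm (i)}]
\item For each $j\notin I$, some nonzero multiple of $\epsilon_j$ lies in $R_N$ and kills $H$.
\item For each prime $\ell$ and each $\ell$-class $c$ disjoint from $I$, we have $\epsilon_cH_{(\ell)}=0$.
\end{enumerate}
Then $H$ has weights in $I$.
\end{lem}

\begin{proof}
Put $\fa=\prod_{i\in I}\fp_i$. Multiplying successively by the factors of $\fa$ shows that $H/\fa H$ has weights in $I$. Every element of $\fa$ is an integral combination of the $\epsilon_j$ with $j\notin I$. So by (i) there is an integer $D>0$ with $D\fa H=0$.

Thus $\fa H$ is a module over the finite ring $R_N/D$. It has a finite filtration in which each quotient is killed by a maximal ideal $\fp_i+(\ell)$. If such a quotient is nonzero, then (ii) and Lemma \ref{spec} allow us to choose $i$ in $I$. Hence $\fa H$ has weights in $I$, and so does $H$.
\end{proof}

\end{document}
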